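\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exa}[thm]{Example}
\newtheorem{exas}[thm]{Examples}
\newtheorem{facts}[thm]{Facts}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Complete pluripolar graphs]{Complete pluripolar graphs over domains of holomorphy}
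\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a domain in $\C^n$. The graph of a holomorphic function on $X$ is complete pluripolar if it is precisely the set where some plurisubharmonic function on $\C^{n+1}$ equals $-\infty$. Functions with this property were known to exist on special domains, such as analytic polyhedra. We show that they exist on every domain of holomorphy and on no other domain, and that they form a residual subset of $\cO(X)$. The same criterion holds for locally closed analytic sets. On a strictly pseudoconvex domain the function can be taken smooth up to the boundary. As an application, the algebra of holomorphic functions on any domain of holomorphy in $\C^n$ has $n+1$ topological generators.
\end{abstract}

\subjclass[2020]{32U30, 32U05, 32E20, 32E30}
\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

Let $g$ be a holomorphic function on a domain $X\subset\C^n$, and let
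$$\Gamma_g(X)=\{(z,g(z))\mid z\in X\}\subset\C^{n+1}$$
be its graph. By Josefson's theorem (\cite{Jo}) some plurisubharmonic function $\varphi\not\equiv-\infty$ on $\C^{n+1}$ equals $-\infty$ on $\Gamma_g(X)$. The completeness problem, which goes back to Sadullaev (\cite{Sa}), is to decide whether $\varphi$ can be chosen finite at all other points.

A subset of $\C^m$ is called \emph{complete pluripolar} if it has the form $\{\varphi=-\infty\}$ for a plurisubharmonic function $\varphi\not\equiv-\infty$ defined on the whole of $\C^m$. A function with complete pluripolar graph has no analytic continuation. Levenberg, Martin, and Poletsky (\cite{LMP}) found lacunary series on the unit disc with complete pluripolar graphs. They conjectured that, for $n=1$, the absence of analytic continuation is also sufficient. Edigarian and Wiegerinck (\cite{EW}) disproved this. So the non-extendable functions of the classical theory of domains of holomorphy need not have complete pluripolar graphs, and one has to ask which domains carry such a graph at all.

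The most general existence results known to us are due to Dieu and Manh. They extend to several variables a theorem of Edlund (\cite{Ed}) and the examples in \cite{LMP}, respectively.

\begin{thm}[\cite{DM}]\label{thm:DM}
A function with complete pluripolar graph exists
\begin{itemize}
\item[{\rm (a)}] among the continuous functions on any product of closed subsets of $\C$;
\item[{\rm (b)}] among the bounded holomorphic functions on any analytic polyhedron.
\end{itemize}
\end{thm}

We answer the question for all domains, and more generally for \emph{locally closed analytic sets}, that is, closed analytic subsets of open subsets of $\C^n$. Such a set $X$ is Stein exactly when it is holomorphically convex. For a domain this means that $X$ is a domain of holomorphy. We equip $\cO(X)$ with the topology of uniform convergence on compact sets.

\begin{thm}\label{thm:main}
For a locally closed analytic set $X\subset\C^n$, in particular for a domain, the following are equivalent:
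\begin{itemize}
\item[{\rm (i)}] $X$ is Stein;
\item[{\rm (ii)}] $\Gamma_g(X)$ is complete pluripolar for some $g\in\cO(X)$;
\item[{\rm (iii)}] $\Gamma_g(X)$ is complete pluripolar for all $g$ in a dense $G_\delta$ subset of $\cO(X)$.
\end{itemize}
\end{thm}

The same method gives smooth functions, on much wider classes of sets than those of Theorem \ref{thm:DM}.

\begin{thm}\label{thm:boundary}
{\rm (a)} Let $E\subset\C^n$ be a closed set which is an intersection of pseudoconvex open sets. There exists $g\in C^\infty(\C^n)$ such that $\bar\partial g$ vanishes to infinite order on $E$ and $\Gamma_g(E)$ is complete pluripolar.

{\rm (b)} Let $\rho$ be a continuous plurisubharmonic function on a pseudoconvex open set $D\subset\C^n$. There exists $g\in C^\infty(D)$, holomorphic on $\{\rho<0\}$, whose graphs over $\{\rho<0\}$ and over $\{\rho\le0\}$ are both complete pluripolar.
\end{thm}

Part (b) applies to analytic polyhedra $\{|f_1|<1,\ldots,|f_r|<1\}\Subset D$ and to bounded strictly pseudoconvex domains. Theorem \ref{thm:main} also has a consequence in approximation theory.

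\begin{cor}\label{cor:generators}
On every domain of holomorphy $X\subset\C^n$ there is a holomorphic function $g$ such that the polynomials in $z_1,\ldots,z_n,g$ are dense in $\cO(X)$.
\end{cor}

\begin{rems}
1. All the plurisubharmonic functions that we construct on $\C^{n+1}$ have at most logarithmic growth.

2. In Theorem \ref{thm:main} one cannot require $g$ to be bounded, even if $X$ is bounded. Indeed, a bounded holomorphic function on the punctured disc extends across the puncture.

3. Theorem \ref{thm:boundary}(a) fails for arbitrary closed sets when $n\ge2$. By Shcherbina's theorem (\cite{Sh}), a continuous function with pluripolar graph over a closed spherical shell is holomorphic in the open shell. Hence it extends to the ball.
\end{rems}

Section \ref{sec:prelim} collects the classical facts that we use. In Section \ref{sec:Stein} we state a general version of Theorem \ref{thm:boundary} and outline the method. The construction occupies Sections \ref{sec:covers} and \ref{sec:barriers}, and the proofs are completed in Section \ref{sec:proof}. In Section \ref{sec:generators} we deduce Corollary \ref{cor:generators}. Example \ref{ex:torus} shows that the number $n+1$ of generators cannot be lowered.

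\section{Preliminaries}\label{sec:prelim}

\begin{conv}
We use the maximum norm $|\cdot|$ on $\C^m$ and the associated distance. Analytic sets carry their reduced structure. Points of $\C^{n+1}$ are written as $p=(z,v)$ with $z\in\C^n$. The graph of a map $F$ over a set $A$ is denoted by $\Gamma_F(A)$. We let $\cL$ be the set of plurisubharmonic functions $\varphi$ on $\C^{n+1}$ such that
$$\varphi(p)\le\log\max\{1,|p|\}\quad\text{for all }p.$$
\end{conv}

\begin{defi}[\emph{Hulls}]
The \emph{$\cO(X)$-hull} of a compact set $K\subset X$ is
$$\{x\in X\mid |f(x)|\le\max\nolimits_K|f|\ \text{ for all } f\in\cO(X)\}.$$
If it equals $K$ then $K$ is called \emph{$\cO(X)$-convex}. For $X=\C^m$ one speaks of the \emph{polynomial hull} $\widehat K$ and of \emph{polynomially convex} sets.
\end{defi}

\begin{facts}\label{facts}
Let $U\subset\C^m$ be a pseudoconvex open set. For statements (a)--(d) see \cite[Chs.\ IV, V, VII]{Ho}.
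\begin{itemize}
\item[(a)] An $\cO(U)$-convex compact set $K$ has a basis of $\cO(U)$-convex compact neighborhoods. Its union with a finite subset of $U$ is $\cO(U)$-convex. A function holomorphic near $K$ is, on some neighborhood of $K$, a uniform limit of elements of $\cO(U)$ (the Oka--Weil theorem).
\item[(b)] A plurisubharmonic function on $\C^m$ has the same supremum on a compact set $K$ and on $\widehat K$.
\item[(c)] A closed analytic subset $X\subset U$ is the common zero set of a family of elements of $\cO(U)$, and the restriction $\cO(U)\to\cO(X)$ is surjective.
\item[(d)] $U$ admits a proper holomorphic map to a complex Euclidean space.
\item[(e)] A Stein locally closed analytic set in $\C^m$ is closed in some pseudoconvex open set (\cite{Siu}).
\item[(f)] A continuous real-valued plurisubharmonic function on $U$ is, on every compact subset, a uniform limit of functions of the form $\max_{1\le l\le r}c_l\log|a_l|$ with $c_l>0$ and $a_l\in\cO(U)$ (\cite{Br}, \cite{Sib}).
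\end{itemize}
For Theorem \ref{thm:main} we need (f) only for constant functions, where it is trivial.
\end{facts}

\begin{defi}[\emph{Stein compacts and Stein subsets}]
A \emph{Stein compact} is a compact subset of $\C^n$ with a basis of pseudoconvex open neighborhoods.

Let $D\subset\C^n$ be a pseudoconvex open set. By a \emph{Stein subset} of $D$ we mean a nonempty set $E\subset D$ which is closed in $D$ and is an intersection of pseudoconvex open sets.
\end{defi}

\begin{exas}\label{ex:Stein}
The set $D$ is a Stein subset of itself. So is every nonempty closed analytic subset of $D$, by \ref{facts}(c). So is every nonempty set
$$\{\rho\le0\}=\bigcap\nolimits_{c>0}\{\rho<c\}$$
with $\rho$ continuous and plurisubharmonic on $D$. A product of nonempty closed subsets of $\C$ is a Stein subset of $\C^n$, being an intersection of sets $\{z_k\neq c\}$.
\end{exas}

\begin{nota}\label{nota:exhaustion}
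Given a Stein subset $E\subset D$ we fix an exhaustion of $D$ by $\cO(D)$-convex compact sets $L_j$, $j\ge1$, with $L_j\subset\Int L_{j+1}$ and $E\cap L_1\neq\emptyset$. We put $K_j=E\cap L_j$. For $g\in C^\infty(D)$ we let $\|g\|_j$ be the maximum over $L_j$ of the moduli of the derivatives of $g$ of order at most $j$. These seminorms define the topology of $C^\infty(D)$.
\end{nota}

\begin{lem}\label{lem:Stein-compact}
Each $K_j$ is a Stein compact.
\end{lem}

\begin{proof}
Let $b\in\C^n\setminus K_j$. Since $b\notin E$ or $b\notin L_j$, some pseudoconvex neighborhood of $K_j$ omits $b$. It contains a relatively compact pseudoconvex neighborhood $U_b$ of $K_j$. The compact sets $\overline{U_b}$ have intersection $K_j$. Hence the finite intersections of the sets $U_b$ form a basis of neighborhoods of $K_j$.
\end{proof}

\begin{defi}[\emph{The space $\cA(E)$}]\label{def:A}
Let $\cA_j\subset C^\infty(D)$ be the subspace of functions which are holomorphic near $K_j$. We let
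$$\cA(E)=\bigcap\nolimits_{j\ge1}\overline{\cA_j}\subset C^\infty(D).$$
This is a Fr\'echet space. For $g\in\cA(E)$ the form $\bar\partial g$ vanishes on $E$ together with all its derivatives.
\end{defi}

\section{Complete pluripolar graphs over Stein subsets}\label{sec:Stein}

Both parts of Theorem \ref{thm:boundary} are contained in the next statement.

\begin{thm}\label{thm:general}
Let $E$ be a Stein subset of a pseudoconvex open set $D\subset\C^n$. Let $\rho$ be a continuous real-valued plurisubharmonic function on $D$ with $\rho\le0$ on $E$. Then for every $g$ in a dense $G_\delta$ subset of $\cA(E)$ there exists $\varphi\in\cL$ such that
\begin{equation}\label{eq:polar}
\{\varphi=-\infty\}=\Gamma_g\bigl(E\cap\{\rho<0\}\bigr).
\end{equation}
\end{thm}

\begin{proof}[Deduction of Theorem {\rm\ref{thm:boundary}}]
The case of empty sets is trivial. For (a) take $D=\C^n$ and $\rho=-1$. For (b) take $E=\{\rho\le0\}$ and apply Theorem \ref{thm:general} twice, to $\rho$ and to the constant $-1$. By Baire's theorem the two dense $G_\delta$ sets meet.
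\end{proof}

The necessity of the Stein condition in Theorem \ref{thm:main} is elementary.

\begin{lem}\label{lem:hull}
Let $g$ be a continuous function on a set $A\subset\C^n$ such that $\Gamma_g(A)$ is complete pluripolar. Then $\widehat{\Gamma_g(K)}\subset\Gamma_g(A)$ for every compact set $K\subset A$. If $A$ is a locally closed analytic set and $g$ is holomorphic then $A$ is Stein.
\end{lem}

\begin{proof}
The inclusion follows from \ref{facts}(b). Thus the projection of $\widehat{\Gamma_g(K)}$ to $\C^n$ is a compact subset of $A$. If $g$ is holomorphic then so are all polynomials in $z$ and $g$. Hence this compact set contains the $\cO(A)$-hull of $K$, and $A$ is holomorphically convex.
\end{proof}

Here is the plan for the existence part. As in \cite{LMP}, \cite{Ed}, and \cite{DM}, the function $\varphi$ is a series built from logarithms of polynomials which nearly vanish on the graph. In general, rational functions are not dense in $\cO(X)$, so we approximate by branches of algebraic functions. They come from a finite cover of $\C^n$ on which the given compact set lifts to a polynomially convex one (Lemma \ref{lem:cover}). This combines Oka's device of passing to a graph with algebraic approximation in the spirit of \cite{St} and \cite{DLS}.

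The difficulty is that a polynomial which vanishes on one branch vanishes on all of them. We push the unwanted branches far away by adding a high power of a suitable polynomial, as in Bishop's construction of special analytic polyhedra (\cite{Bi}). This works only over a small piece of $\C^n$ (Lemma \ref{lem:push}). However, it changes the wanted branch by an arbitrarily small amount. So we can treat finitely many pieces in succession, keep the equation found at each step, and take the maximum of the resulting plurisubharmonic functions (Proposition \ref{prop:barrier}).

\section{Finite covers with a prescribed sheet}\label{sec:covers}

\begin{nota}\label{nota:tube}
In this section we fix
\begin{itemize}
\item a pseudoconvex open set $U\subset\C^n$ and an $\cO(U)$-convex compact set $L\subset U$;
\item an open set $U'$ with $L\subset U'\Subset U$;
\item a proper holomorphic map $F=(F_0,\ldots,F_N)\colon U\to\C^{N+1}$, the coordinates on the target being $w=(w_0,\ldots,w_N)$.
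\end{itemize}
The graph $\Gamma_F(U)$ is a closed submanifold of $\C^n\times\C^{N+1}$. By \ref{facts}(c), the graph of $F$ over any $\cO(U)$-convex compact set is polynomially convex. Apply this to the $\cO(U)$-hull of $\overline{U'}$. By the Oka--Weil theorem there is $\eta>0$ such that the functions $w_k-F_k(z)$ are uniform limits of polynomials on the closure of the tube
$$T=\{(z,w)\mid z\in U',\ |w-F(z)|<\eta\}.$$
Since $\Gamma_F(L)$ is polynomially convex, we can fix polynomially convex compact sets $P_0$ and $P_1$ with
\begin{equation}\label{eq:nested}
\Gamma_F(L)\subset\Int P_1,\qquad P_1\subset\Int P_0,\qquad P_0\subset T.
\end{equation}
\end{nota}

\begin{lem}\label{lem:cover}
For every small $\delta>0$ there are polynomials $p_0,\ldots,p_N\in\C[z,w]$ with the following properties, where $M$ stands for their common zero set.
\begin{itemize}
\item[{\rm (a)}] The ring $B=\C[z,w]/(p_0,\ldots,p_N)$ is a free $\C[z]$-module of finite rank. In particular, the projection $\pi\colon M\to\C^n$ is proper and has finite fibers.
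\item[{\rm (b)}] $M\cap T$ is the graph of a holomorphic map $\tilde F$ on $U'$ with $|\tilde F-F|<\delta$. For $z\in U'$ the point $\tilde F(z)$ is a simple zero of the system $p_0(z,\cdot),\ldots,p_N(z,\cdot)$.
\item[{\rm (c)}] $\Gamma_{\tilde F}(L)\subset P_1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\delta<\eta$. Choose polynomials $p'_k$ which differ from $w_k-F_k(z)$ by less than $\delta/2$ on $\overline T$. Let $d$ exceed all their total degrees, and put
$$p_k=p_k'+\theta w_k^{\,d},$$
where $\theta>0$ is so small that $|\theta w_k^{\,d}|<\delta/2$ on $\overline T$ for all $k$.

For any monomial order which refines the total degree, the leading monomial of $p_k$ is $w_k^{\,d}$. These monomials are pairwise coprime, so the $p_k$ form a Gr\"obner basis. Therefore the monomials in $w$ with all exponents less than $d$ form a basis of $B$ over $\C[z]$. This gives (a).

Fix $z\in U'$. By Rouch\'e's theorem the system $p_k(z,\cdot)=0$ has exactly one solution $\tilde F(z)$, counted with multiplicity, in the polydisc $|w-F(z)|<\eta$. It satisfies $|\tilde F(z)-F(z)|<\delta$. By the implicit function theorem it depends holomorphically on $z$. This gives (b). Assertion (c) follows from \eqref{eq:nested} when $\delta$ is small.
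\end{proof}

We fix such a cover $M$ and put $S_i=M\cap P_i$ for $i=0,1$. Thus
$$\Gamma_{\tilde F}(L)\subset S_1\subset S_0\subset\Gamma_{\tilde F}(U').$$

\begin{defi}[\emph{Principal branch and norm}]\label{def:norm}
Let $q\in\C[z,w]$. Its \emph{principal branch} is the function $q^\flat(z)=q(z,\tilde F(z))$, which is holomorphic on $U'$. Its \emph{norm} $Q\in\C[z,v]$ is the characteristic polynomial of multiplication by $q$ on the free $\C[z]$-module $B$. One has
\begin{equation}\label{eq:norm}
Q(z,v)=\prod_{x\in\pi^{-1}(z)}\bigl(v-q(x)\bigr)^{\mu(x)},
\end{equation}
where $\mu(x)$ is the multiplicity of $x$ in its fiber. Dividing $Q$ by $v-q^\flat(z)$ gives
\begin{equation}\label{eq:factor}
Q(z,v)=\bigl(v-q^\flat(z)\bigr)\,Q^*(z,v)\quad\text{on}\quad U'\times\C,
\end{equation}
where $Q^*$ is holomorphic. By Lemma \ref{lem:cover}(b), $Q^*(z,v)$ is the product of those factors in \eqref{eq:norm} for which $x\notin T$.
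\end{defi}

\begin{defi}[\emph{Separating sets}]
A compact set $V\subset\C^n$ is called \emph{separating of level} $i\in\{0,1\}$ if the set $\pi^{-1}(V)\setminus S_i$ is compact and there is a polynomial $u\in\C[z,w]$ such that
\begin{equation}\label{eq:u}
|u|<1\ \text{ on }\ S_i\qquad\text{and}\qquad|u|>1\ \text{ on }\ \pi^{-1}(V)\setminus S_i.
\end{equation}
A compact subset of a separating set is separating of the same level.
\end{defi}

\begin{lem}\label{lem:separating}
Every point $b\in\C^n$ has a separating neighborhood.
\end{lem}

\begin{proof}
The boundaries $\partial P_0$ and $\partial P_1$ are disjoint subsets of $T$. The finite set $\pi^{-1}(b)$ has at most one point in $T$. Hence it misses $\partial P_i$ for some $i$. By \ref{facts}(a) there is a polynomial $u$ with $|u|<1$ on $P_i$ and $|u|>1$ on $\pi^{-1}(b)\setminus P_i$.

The open set $\Int P_i\cup\{|u|>1\}$ contains $\pi^{-1}(b)$. Since $\pi$ is proper, it contains $\pi^{-1}(V)$ for some compact neighborhood $V$ of $b$. Then
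$$\pi^{-1}(V)\setminus S_i=\pi^{-1}(V)\setminus\Int P_i$$
is compact, and \eqref{eq:u} holds.
\end{proof}

\begin{lem}\label{lem:push}
Let $V$ be separating of level $i$, and let $R>0$. Every polynomial in $\C[z,w]$ can be approximated, uniformly on $S_i$, by a polynomial $q$ whose norm $Q$ has the following properties:
\begin{itemize}
\item[{\rm (a)}] the zeros of $Q$ in $V\times\{|v|\le R\}$ belong to $(\pi,q)(S_i)$;
\item[{\rm (b)}] $Q^*$ has no zeros in $(V\cap U')\times\{|v|\le R\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $q$ be the sum of the given polynomial and $u^m$, with $u$ as in \eqref{eq:u}. As $m\to\infty$, the powers $|u|^m$ tend uniformly to $0$ on $S_i$ and to $\infty$ on $\pi^{-1}(V)\setminus S_i$. So for large $m$ one has $|q|>R$ on the latter set. Now (a) follows from \eqref{eq:norm}. Assertion (b) follows from the description of $Q^*$ in Definition \ref{def:norm}, because $S_i\subset T$.
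\end{proof}

\section{Barriers for graphs over Stein compacts}\label{sec:barriers}

In this section we construct the individual terms of the series defining $\varphi$.

\begin{defi}[\emph{Barriers}]\label{def:barrier}
Let $K\subset\C^n$ be a nonempty compact set, let $\psi$ be a continuous real function on $K$, and let $R,\varepsilon>0$. A \emph{$(K,\psi,R,\varepsilon)$-barrier} for a continuous function $g\colon K\to\C$ is a continuous real-valued function $\varphi\in\cL$ such that
\begin{itemize}
\item[(B1)] $|\varphi(z,g(z))-\psi(z)|<1$ for all $z\in K$;
\item[(B2)] $\varphi(p)>-1$ whenever $|p|\le R$ and $\dist(p,\Gamma_g(K))\ge\varepsilon$.
\end{itemize}
\end{defi}

\begin{rem}\label{rem:open}
A barrier for $g$ is also a barrier for every continuous function which is sufficiently close to $g$ on $K$. For (B1) this is clear. Condition (B2) says that the distance to $\Gamma_g(K)$ is less than $\varepsilon$ on the compact set $\{|p|\le R,\ \varphi(p)\le-1\}$, and this too persists.
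\end{rem}

\begin{prop}\label{prop:barrier}
Let $K\subset\C^n$ be a nonempty Stein compact, and let $R,\varepsilon>0$. On a neighborhood of $K$ let $g$ be a holomorphic function, and let $\psi$ be a continuous real-valued plurisubharmonic function with $\psi<0$ on $K$. Then there is a compact neighborhood $L$ of $K$ on which $g$ is a uniform limit of functions that are holomorphic near $L$ and admit $(K,\psi,R,\varepsilon)$-barriers.
\end{prop}

\begin{proof}
Increasing $R$ only strengthens (B2). So we may assume that $|z|\le R$ and $|g|<R-1$ on $K$. Let $\cN\subset\C^{n+1}$ be the open $\varepsilon/2$-neighborhood of $\Gamma_g(K)$.

By \ref{facts}(f) there are numbers $c_1,\ldots,c_r>0$ and functions $a_1,\ldots,a_r$, holomorphic near $K$, such that
\begin{equation}\label{eq:Bremermann}
\Bigl|\max_l c_l\log|a_l|-\psi\Bigr|<\min\{1/2,|\psi|\}\quad\text{on}\quad K.
\end{equation}
In particular, $|a_l|<1$ on $K$. Choose a pseudoconvex neighborhood $U$ of $K$ on which $g$ and the $a_l$ are defined, $|a_l|<1$ for all $l$, and $\Gamma_g(U)\subset\cN$. Let $L$ be an $\cO(U)$-convex compact neighborhood of $K$. By \ref{facts}(d) there is a proper holomorphic map
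$$F=(g,a_1,\ldots,a_r,\ldots)\colon U\to\C^{N+1}.$$
We apply Section \ref{sec:covers} to these data.

Fix $0<\delta<\min\{1/2,\varepsilon/4\}$. In Lemma \ref{lem:cover} choose $\tilde F=(\tilde g,\tilde a_1,\ldots,\tilde a_r,\ldots)$ so close to $F$ that
\begin{itemize}
\item $|\tilde g-g|<\delta$ on $L$;
\item \eqref{eq:Bremermann} holds with $\tilde a_l$ in place of $a_l$;
\item $(\pi,w_0)(S_0)\subset\cN$, and $|w_l|<1$ on $S_0$ for $l=1,\ldots,r$.
\end{itemize}
The last condition can be met because $\overline{U'}$ is a compact subset of $U$.

By Lemma \ref{lem:separating} and compactness, the polydisc $\{|z|\le R\}$ is covered by finitely many separating sets $V_1,\ldots,V_J$. We take them so small that for each $j$ there is an index $l(j)$ with
\begin{equation}\label{eq:lower}
c_{l(j)}\log|\tilde a_{l(j)}|>\psi-1/2\quad\text{on}\quad K\cap V_j.
\end{equation}
We number them so that their levels satisfy $i_1\le\ldots\le i_J$, and we put $i_0=0$. Then
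\begin{equation}\label{eq:order}
S_0=S_{i_0}\supset S_{i_1}\supset\ldots\supset S_{i_J}\supset S_1\supset\Gamma_{\tilde F}(L).
\end{equation}
Consider the compact sets $C_j=(V_j\times\{|v|\le R\})\setminus\cN$.

\smallskip

\noindent{\bf Claim.} \emph{There are polynomials $q_0,\ldots,q_J\in\C[z,w]$ and functions $\varphi_1,\ldots,\varphi_J\in\cL$, with $e^{\varphi_k}$ continuous, such that for $0\le j\le J$ and $1\le k\le j$ one has
\begin{itemize}
\item[{\rm (i)}] $(\pi,q_j)(S_{i_j})\subset\cN$, and $|q_j-w_0|<\delta$ on $S_1$;
\item[{\rm (ii)}] $\varphi_k(z,q_j^\flat(z))<\psi(z)+1$ on $K$, and $\varphi_k(z,q_j^\flat(z))>\psi(z)-1$ on $K\cap V_k$;
\item[{\rm (iii)}] $\varphi_k>-1$ on $C_k$.
\end{itemize}}

\smallskip

\noindent\emph{Proof of the claim.} Start with $q_0=w_0$. Assume that $q_{j-1}$ and $\varphi_1,\ldots,\varphi_{j-1}$ have been found. Call a polynomial \emph{admissible} if, in the role of $q_j$, it satisfies (i), and (ii) for all $k<j$. By \eqref{eq:order} the polynomial $q_{j-1}$ is admissible. Again by \eqref{eq:order}, admissibility is preserved by perturbations which are sufficiently small on $S_{i_j}$.

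Lemma \ref{lem:push}, applied to $V_j$ and $q_{j-1}$, therefore gives an admissible polynomial $q$ whose norm $Q$ satisfies (a) and (b) of that lemma. Since $(\pi,q)(S_{i_j})\subset\cN$, the polynomial $Q$ has no zeros on $C_j$. Multiply $Q$ and $Q^*$ by a common positive constant so that
$$|Q(p)|\le\max\{1,|p|\}^{\deg Q}\quad\text{for all }p.$$
From now on $q$ and $Q$ stay fixed. Write $l=l(j)$, and for a large integer $s$ put
$$q_j=q+w_l^{\,s}\qquad\text{and}\qquad\varphi_j=\frac{c_l}{s}\log|Q|.$$
For large $s$ the polynomial $q_j$ is admissible, because $|w_l|<1$ on the compact set $S_0$. Also, for large $s$ one has $\varphi_j\in\cL$ and $\varphi_j>-1$ on $C_j$.

It remains to check (ii) for $k=j$. One has $q_j^\flat-q^\flat=\tilde a_l^{\,s}$. Hence \eqref{eq:factor} gives, for $z\in K$,
\begin{equation}\label{eq:value}
\varphi_j\bigl(z,q_j^\flat(z)\bigr)=c_l\log|\tilde a_l(z)|+\frac{c_l}{s}\log\bigl|Q^*\bigl(z,q_j^\flat(z)\bigr)\bigr|.
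\end{equation}
The first summand is less than $\psi+1/2$ on $K$ by \eqref{eq:Bremermann}. It is greater than $\psi-1/2$ on $K\cap V_j$ by \eqref{eq:lower}.

As for the second summand, (i) gives $|q_j^\flat|\le|g|+2\delta\le R$ on $K$. The function $|Q^*|$ does not depend on $s$. It is bounded above on $K\times\{|v|\le R\}$. By Lemma \ref{lem:push}(b) it is bounded away from zero on $(K\cap V_j)\times\{|v|\le R\}$. So for large $s$ the second summand in \eqref{eq:value} is less than $1/2$ on $K$ and greater than $-1/2$ on $K\cap V_j$. The claim is established.

\smallskip

Now put
$$h=q_J^\flat\qquad\text{and}\qquad\varphi=\max\bigl\{\varphi_1,\ldots,\varphi_J,\min\nolimits_K\psi\bigr\}.$$
The function $h$ is holomorphic on $U'\supset L$. By (i) and \eqref{eq:order} one has $|h-g|<2\delta$ on $L$. The function $\varphi$ is continuous and real-valued, and it belongs to $\cL$ since $\min_K\psi<0$.

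Condition (B1) for $h$ follows from (ii) with $j=J$, because the sets $V_k$ cover $K$. To check (B2), let $|p|\le R$ and $\dist(p,\Gamma_h(K))\ge\varepsilon$. Since $2\delta<\varepsilon/2$, the point $p$ lies outside $\cN$. Hence $p\in C_k$ for some $k$, and $\varphi(p)\ge\varphi_k(p)>-1$ by (iii). Thus $\varphi$ is a barrier for $h$. The set $L$ was chosen before $\delta$, and $\delta$ can be taken arbitrarily small, so the proposition follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $E\subset D$ and $\rho$ be as in Theorem \ref{thm:general}. We keep Notation \ref{nota:exhaustion}.

\subsection{Summation of barriers}
Put $\psi_j=2^j\rho-1$, and choose numbers
$$0<\varepsilon_j<\min\{1/j,\ \dist(L_j,\C^n\setminus D)\}.$$
Let $\cG_j$ be the set of continuous functions on $K_j$ which admit a $(K_j,\psi_j,j,\varepsilon_j)$-barrier. For a function $g$ defined on a larger set, $g\in\cG_j$ means that $g|_{K_j}\in\cG_j$. By Remark \ref{rem:open} the set $\cG_j$ is open for the uniform norm on $K_j$.

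\begin{lem}\label{lem:sum}
If a continuous function $g$ on $E$ belongs to $\cG_j$ for infinitely many $j$ then \eqref{eq:polar} holds for some $\varphi\in\cL$.
\end{lem}

\begin{proof}
Let $g\in\cG_{j_k}$ with $j_1<j_2<\ldots$, and let $\phi_k$ be a corresponding barrier. Put
$$\varphi=\sum_{k\ge1}2^{-k}\phi_k.$$
For $t\ge1$ the functions $\phi_k-\log t$ are nonpositive on $\{|p|<t\}$. So $\varphi-\log t$ is a decreasing limit of plurisubharmonic functions there. Hence $\varphi\in\cL$, provided that $\varphi\not\equiv-\infty$. Every $\phi_k$ is finite, so whether $\varphi(p)=-\infty$ depends only on the terms with large $k$.

Suppose that $p\notin\Gamma_g(E)$. If $p\notin D\times\C$ then $\dist(p,\Gamma_g(K_j))\ge\varepsilon_j$ for all $j$, by the choice of $\varepsilon_j$. If $p\in D\times\C$ then the same inequality holds for large $j$, because $\Gamma_g(E)$ is closed in $D\times\C$ and $\varepsilon_j\to0$. In both cases (B2) gives $\phi_k(p)>-1$ for large $k$. So $\varphi(p)$ is finite.

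Suppose that $p=(z,g(z))$ with $z\in E$. For large $k$ one has $z\in K_{j_k}$, and then (B1) reads
$$2^{j_k}\rho(z)-2<\phi_k(p)<2^{j_k}\rho(z).$$
If $\rho(z)=0$ then $\varphi(p)$ is finite. If $\rho(z)<0$ then $2^{-k}\phi_k(p)<\rho(z)$ for large $k$, since $j_k\ge k$. So in this case $\varphi(p)=-\infty$.
\end{proof}

\subsection{Holomorphic functions on analytic sets}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
We may assume that $X\neq\emptyset$. Clearly (iii) implies (ii), and (ii) implies (i) by Lemma \ref{lem:hull}.

Let $X$ be Stein. By \ref{facts}(e) it is a closed analytic subset of a pseudoconvex open set $D$. Take $E=X$ and $\rho=-1$. By \ref{facts}(c) the sets $K_j=X\cap L_j$ are $\cO(D)$-convex.

Let $g\in\cO(X)$ and $j\ge1$. Extend $g$ holomorphically to $D$. By Lemma \ref{lem:Stein-compact} and Proposition \ref{prop:barrier}, $g$ can be approximated on $K_j$ by a function $h\in\cG_j$ which is holomorphic near $K_j$. By the Oka--Weil theorem, $h$ can be approximated on $K_j$ by elements of $\cO(D)$. Since $\cG_j$ is open, we obtain $g_j\in\cO(X)\cap\cG_j$ with $|g_j-g|<1/j$ on $K_j$.

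The sequence $g_j$ converges to $g$ in $\cO(X)$. Hence for each $m$ the open set $\bigcup_{j\ge m}\bigl(\cO(X)\cap\cG_j\bigr)$ is dense in the Fr\'echet space $\cO(X)$. By Baire's theorem the intersection of these sets is a dense $G_\delta$ set. By Lemma \ref{lem:sum} all its elements have complete pluripolar graphs. This is (iii).
\end{proof}

\subsection{Smooth functions on Stein subsets}
For the space $\cA(E)$ the Oka--Weil theorem is replaced by the next lemma.

\begin{lem}\label{lem:Runge}
Given $g\in\cA_j$ and $\delta>0$, there exists $f\in\cA(E)$ with $\|f-g\|_j<\delta$.
\end{lem}

\begin{proof}
We first show that $g$ can be approximated in the seminorm $\|\cdot\|_j$ by elements of $\cA_{j+1}$. Let $g$ be holomorphic on an open set $W\supset K_j$. The compact set $L_j\setminus W$ is disjoint from $E$. By Lemma \ref{lem:Stein-compact} there is a pseudoconvex neighborhood $U\subset D$ of $K_{j+1}$ with $U\cap L_j\subset W$.

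Choose $\chi\in C^\infty_c(U)$ equal to $1$ near $K_{j+1}$, and let $S$ be the $\cO(U)$-hull of $\supp\chi$. The compact set $S\cap L_j$ is $\cO(U)$-convex and lies in $W$. So there are functions $h_\nu\in\cO(U)$ converging to $g$ uniformly on a neighborhood of $S\cap L_j$. The functions $g+\chi\,(h_\nu-g)$ belong to $\cA_{j+1}$. By the Cauchy estimates they converge to $g$ in $\|\cdot\|_j$.

Repeating this step gives $g_k\in\cA_k$ for $k\ge j$, with $g_j=g$ and $\|g_{k+1}-g_k\|_k<2^{-k}\delta$. This sequence converges in $C^\infty(D)$ to a function $f$ with $\|f-g\|_j<\delta$. Since $\cA_{k+1}\subset\cA_k$ for all $k$, the limit lies in every $\overline{\cA_k}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:general}}]
Let $g\in\cA(E)$ and $j\ge1$. Choose $g'\in\cA_j$ with $\|g'-g\|_j<1/j$. One has $\psi_j\le-1$ on $K_j$, so Proposition \ref{prop:barrier} applies to $g'$. It gives a compact neighborhood $L\subset D$ of $K_j$ and functions $h_\nu\in\cG_j$, holomorphic near $L$, which converge to $g'$ uniformly on $L$.

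Let $\chi\in C_c^\infty(\Int L)$ be equal to $1$ near $K_j$. The functions $g'+\chi\,(h_\nu-g')$ lie in $\cA_j\cap\cG_j$ and converge to $g'$ in $C^\infty(D)$. By Lemma \ref{lem:Runge} and the openness of $\cG_j$, there exists $g_j\in\cA(E)\cap\cG_j$ with $\|g_j-g\|_j<2/j$.

Thus for each $m$ the open set $\bigcup_{j\ge m}\bigl(\cA(E)\cap\cG_j\bigr)$ is dense in $\cA(E)$. The theorem now follows from Baire's theorem and Lemma \ref{lem:sum}.
\end{proof}

\section{On generators of algebras of holomorphic functions}\label{sec:generators}

We say that $f_1,\ldots,f_m$ \emph{generate} a topological algebra if the polynomials in these elements are dense in it. For a bounded domain $\Omega$ we let $A(\Omega)$ be the algebra of continuous functions on $\overline\Omega$ which are holomorphic in $\Omega$, with the uniform norm. Part (a) of the next theorem contains Corollary \ref{cor:generators}.

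\begin{thm}
{\rm (a)} Let $X\subset\C^n$ be a Stein locally closed analytic set. For all $g$ in a dense $G_\delta$ subset of $\cO(X)$, the functions $z_1,\ldots,z_n,g$ generate $\cO(X)$.

{\rm (b)} Let $\Omega\subset\C^n$ be a bounded strictly pseudoconvex domain with smooth boundary. There exists $g\in A(\Omega)\cap C^\infty(\overline\Omega)$ such that $\Gamma_g(\overline\Omega)$ is polynomially convex and $z_1,\ldots,z_n,g$ generate $A(\Omega)$.
\end{thm}

\begin{proof}
(a) Take $g$ as in Theorem \ref{thm:main}(iii). Let $K\subset X$ be compact, and let $f\in\cO(X)$. By \ref{facts}(e) and (c), $f$ extends to an open set $D\supset X$. By Lemma \ref{lem:hull} the hull $\widehat{\Gamma_g(K)}$ lies in $D\times\C$. So the function $(z,v)\mapsto f(z)$ is holomorphic near this hull. By the Oka--Weil theorem it is a uniform limit of polynomials on $\Gamma_g(K)$.

(b) Let $\rho$ be a strictly plurisubharmonic defining function of $\Omega$ on a neighborhood of $\overline\Omega$, and let $D=\{\rho<c\}$ for a small $c>0$. Take $g$ as in Theorem \ref{thm:boundary}(b). By Lemma \ref{lem:hull} the graph $\Gamma_g(\overline\Omega)$ is polynomially convex. As in (a), every function holomorphic near $\overline\Omega$ is a uniform limit on $\overline\Omega$ of polynomials in $z$ and $g$. Such functions are dense in $A(\Omega)$ by the theorem of Henkin, Kerzman, and Lieb; see \cite[Ch.\ VII]{Ra}.
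\end{proof}

In general, $n$ generators do not suffice, even if they are not required to be the coordinates.

\begin{exa}\label{ex:torus}
Let $X=(\C\setminus\{0\})^n$, and suppose that $f_1,\ldots,f_n$ generate $\cO(X)$. The coordinates are limits of polynomials in the $f_k$, so the form $\omega=df_1\wedge\ldots\wedge df_n$ has no zeros. Hence every holomorphic $n$-form on $X$ is a locally uniform limit of forms $P(f_1,\ldots,f_n)\,\omega$ with $P$ a polynomial. These forms are exact, so their integrals over the torus $\{|z_1|=\ldots=|z_n|=1\}$ vanish. But the integral of $dz_1\wedge\ldots\wedge dz_n/(z_1\cdots z_n)$ over this torus equals $(2\pi\sqrt{-1})^n$, a contradiction. Therefore the least number of generators of $\cO(X)$ is exactly $n+1$.
\end{exa}

\end{document}
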